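\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cX}{\mathcal{X}}

\title[Kazhdan--Lusztig polynomials under dilation]{The growth of Kazhdan--Lusztig polynomials under dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exponential growth rate of the value at $1$ of the Kazhdan--Lusztig polynomial of two permutations when each letter is replaced by a block of $N$ letters and $N\to\infty$.
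For every pair, the rate is the best constant in an inequality on totally nonnegative matrices.
If the dual canonical basis element of the larger permutation is real, the rate is the infimum of an explicit rational function, and so an algebraic number.
The main step is a lifting theorem for degenerations of totally nonnegative matrices.
\end{abstract}

\maketitle

\section{Introduction}
Let $P_{y,w}$ be the Kazhdan--Lusztig polynomial of two elements $y\le w$ of a symmetric group~\cite{KL79}.
The number $P_{y,w}(1)$ is a composition multiplicity of a Verma module, and it is the dimension of the local intersection cohomology of a Schubert variety.
A basic problem is to understand its size in large rank.
By Polo~\cite{Pol99}, every polynomial with nonnegative integer coefficients and constant term $1$ occurs.
The growth was studied experimentally by Lacabanne--Tubbenhauer--Vaz~\cite{LTV24}, and Goertzen--Lacabanne--Tubbenhauer--Vaz~\cite{GLTV26} constructed pairs with exponentially large leading coefficients.

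These works concern extremal or specially constructed pairs.
There is also a natural way to send an arbitrary pair to infinity: multiply by $N$ all the dimensions in the rank conditions of the two Schubert varieties.
This replaces $w\in S_k$ with the permutation $w^{[N]}\in S_{kN}$ given by
\[
w^{[N]}(N(i-1)+a) = Nw(i)+1-a\qquad (1\le i\le k,\ 1\le a\le N).
\]
For example, $(231)^{[2]} = 436521$.
How fast does $P_{y^{[N]},w^{[N]}}(1)$ grow?
For Grassmannian and covexillary Schubert varieties one can use the formulas of Lascoux--Sch\"utzenberger~\cite{LS81} and Lascoux~\cite{Las95}.
As far as we know, the question was open outside the cases with such a formula.
In this paper we answer it for all pairs.

We need some notation to state the answer.
A $k\times l$ matrix $A$ with nonnegative integer entries determines a double coset of two Young subgroups.
Let $w_A$ be its longest element.
We write $A\le B$ if $A$ and $B$ have the same row and column sums and $w_A\le w_B$, and then we put $m(A,B) = P_{w_A,w_B}(1)$.
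If $B$ is the permutation matrix of $w$, then $w_{NB} = w^{[N]}$.
Let $x = (x_{ij})$ be a matrix of variables and $x^A = \prod x_{ij}^{A_{ij}}$.
The equations
\begin{equation}\label{eq:basis}
x^A = \sum_{B\ge A}m(A,B)L_B
\end{equation}
define polynomials $L_B\in\Z[x]$, which form the dual canonical basis.
A real matrix $v$ is \emph{totally nonnegative} if all its minors are nonnegative.
For such $v$, the limit
\[
\phi_B(v) = \lim_{N\to\infty}L_{NB}(v)^{1/N}
\]
exists (Lemma~\ref{lem:limits}).

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro main}
For all $A\le B$ we have
\[
\lim_{N\to\infty}m(NA,NB)^{1/N} = \inf_v\frac{v^A}{\phi_B(v)},
\]
where $v$ runs through the totally nonnegative matrices with $\phi_B(v) > 0$.
\end{thm}

The inequality $\le$ follows from \eqref{eq:basis} and Lusztig's theorem that $L_B(v)\ge 0$.
Theorem~\ref{thm:intro main} says that this bound is sharp on the exponential scale.
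There are two difficulties in proving this.
\begin{enumerate}
\item We have to deduce a lower bound for one coefficient in \eqref{eq:basis} from inequalities between values of polynomials.
\item The infimum need not be attained.
A minimizing sequence may degenerate, with ratios $v_{ij}v_{i+1,j+1}/v_{i,j+1}v_{i+1,j}$ tending to infinity, and we have to control the possible limits.
\end{enumerate}

\subsection{Explicit growth rates}
We say that $L_B$ is \emph{real} if $L_{NB} = L_B^N$ for all $N$.
In this case $\phi_B = L_B$, so the growth rate is the infimum of one rational function.
This applies to all cluster monomials.
By a theorem of Lapid--M\'inguez it also applies to the following permutations.

\begin{thm}[Corollary~\ref{cor:real}]
Let $y\le w$ in $S_k$ and assume that $w$ avoids the patterns $1324$ and $2143$.
Then
\[
\lim_{N\to\infty}P_{y^{[N]},w^{[N]}}(1)^{1/N} = \inf_v\frac{v_{1,y(1)}\dotsm v_{k,y(k)}}{\sum_{z\ge w}(-1)^{\ell(z)-\ell(w)}v_{1,z(1)}\dotsm v_{k,z(k)}},
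\]
where $v$ runs through the totally nonnegative matrices at which the denominator is not zero.
This number is algebraic.
\end{thm}

In subsection~\ref{subsec:example} we treat the $k\times k$ matrix $J$ whose entries are all $1$.
For $k = 2,3,4$, the growth rate of $P_{e,w_{NJ}}(1)$ is
\[
4,\qquad \frac{3^9}{2^4},\qquad \frac{2^{26}(223+70\sqrt{10})^2}{3^9},
\]
respectively.
When $L_B$ is not real, we have no closed formula for $\phi_B$.
We do not determine the subexponential factor in $m(NA,NB)$ in either case.

\subsection{Degenerations of totally nonnegative matrices}
We deal with the first difficulty by Krivine's representation theorem.
It expresses the growth rate through the characters of a certain algebra of Laurent polynomials which are nonnegative on the dual canonical basis.
The second difficulty then takes the following form: is every such character a limit of evaluations at totally nonnegative matrices?
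We prove that it is (Proposition~\ref{prop:characters} and Theorem~\ref{thm:lifting}).

This also describes the polynomials which are nonnegative on totally nonnegative matrices.
They need not be nonnegative combinations of the $L_B$, as $(x_{11}x_{22}-2x_{12}x_{21})^2$ shows.
However, Lusztig's theorem has the following converse.

\begin{thm}[Theorem~\ref{thm:Polya}]\label{thm:intro Polya}
Let $g\in\sum_{B\ge A}\R x^B$.
Then $g$ is nonnegative on all totally nonnegative matrices if and only if, for every $\varepsilon > 0$, there is $M$ such that $x^{MA}(g+\varepsilon x^A)$ has nonnegative coefficients in the dual canonical basis.
\end{thm}

\subsection{Relations with earlier work}
The use of the representation theorem to compute growth rates in an ordered semiring is due to Strassen~\cite{Str88}.
Theorem~\ref{thm:intro Polya} is an analogue of the theorems of P\'olya~\cite{Pol28} and Handelman~\cite{Han85} on the basis of monomials.
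A formula of the same shape as Theorem~\ref{thm:intro main} holds for invariants in tensor powers of a vector, see Franks--Walter~\cite{FW20}.
The coefficients of the polynomials $L_{NB}$ were studied by Lapid~\cite{Lap17}.
Our proof of the lifting theorem adapts Whitney's reduction of a totally nonnegative matrix~\cite{Whi52}.
Related lifting results for positive tropical Pl\"ucker vectors are due to Speyer--Williams~\cite{SW21} and Arkani-Hamed--Lam--Spradlin~\cite{ALS21}.
We do not use them.

\subsection{Relations with representation theory}
A matrix $A$ also defines the multisegment in which $[i,k+j-1]$ occurs $A_{ij}$ times.
Let $\zeta(A)$ and $Z(A)$ be the corresponding standard and irreducible representations of a $p$-adic general linear group.
Then $m(NA,NB)$ is the multiplicity of $Z(NB)$ in the parabolically induced representation $\zeta(A)\times\dots\times\zeta(A)$ with $N$ factors, see \cite{LNT03,Hen07}.
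So Theorem~\ref{thm:intro main} gives the growth of these multiplicities in the powers of a standard module.

\section{The dual canonical basis}
\subsection{Notation}
Let $\cM$ be the set of $k\times l$ matrices with entries in $\Z_{\ge0}$.
For an integer matrix $G$, put
\[
r_G(i,j) = \sum_{i'\le i,\ j'\le j}G_{i'j'}\qquad (1\le i\le k,\ 1\le j\le l).
\]
For a real matrix $v$ we put $v^G = \prod v_{ij}^{G_{ij}}$, where $0^0 = 1$.

Let $A\in\cM$ and let $n$ be the sum of its entries.
Cut $\{1,\dots,n\}$ into consecutive intervals in two ways, according to the row sums and the column sums of $A$.
Then $w_A$ is the longest permutation which, for all $i,j$, sends exactly $A_{ij}$ elements of the $i$-th row interval into the $j$-th column interval.
If $A$ and $B$ have the same row and column sums, then $A\le B$ if and only if $r_A(i,j)\ge r_B(i,j)$ for all $i,j$.
Between matrices, $\le$ always denotes this order.
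It is compatible with addition.

Fix a flag $V_1\subset\dots\subset V_l = \C^n$ with $\dim V_j = r_B(k,j)$.
Let $X_B$ be the variety of flags $F_1\subset\dots\subset F_k = \C^n$ such that $\dim F_i = r_B(i,l)$ and $\dim(F_i\cap V_j)\ge r_B(i,j)$.
By \cite{KL80}, $m(A,B)$ is the total dimension of the stalk of the intersection cohomology complex of $X_B$ at a flag with $\dim(F_i\cap V_j) = r_A(i,j)$.
We have $m(A,A) = 1$ and $m(A,B)\ge1$ for $A\le B$.
So \eqref{eq:basis} defines a basis $\{L_A\}_{A\in\cM}$ of $\R[x]$, and
\[
L_A\in x^A+\sum_{B > A}\Z x^B.
\]
Adding a zero row or column to $A$ does not change $L_A$.
Since $P_{y^{-1},w^{-1}} = P_{y,w}$, the basis is compatible with transposition.

A subset $\mathcal{U}\subset\cM$ is an \emph{upper set} if $A\in\mathcal{U}$ and $A\le B$ imply $B\in\mathcal{U}$.
Unitriangularity gives the following lemma.

\begin{lem}\label{lem:triangular}
We have the following.
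\begin{enumerate}
\item If $\mathcal{U}$ is an upper set, then $\{x^A\}_{A\in\mathcal{U}}$ and $\{L_A\}_{A\in\mathcal{U}}$ span the same space.
\item The coefficient of $L_{A+B}$ in $L_AL_B$ is $1$.
\end{enumerate}
\end{lem}

\subsection{Positivity}
Put $\cC = \sum_{A\in\cM}\R_{\ge0}L_A$.
This cone contains all monomials.
For $1\le j < l$, define a derivation of $\R[x]$ by
\[
e_j = \sum_i x_{i,j+1}\frac{\partial}{\partial x_{ij}}.
\]
The proof of Theorem~\ref{thm:intro main} uses the following known properties of the basis.

\begin{thm}[Lusztig]\label{thm:known}
Let $1\le j < l$.
\begin{enumerate}
\item The cone $\cC$ is closed under multiplication.
\item We have $e_j(\cC)\subset\cC$.
\item The kernel of $e_j$ is spanned by the $L_A$ which it contains.
\item If $v$ is totally nonnegative, then $L_A(v)\ge0$ for all $A\in\cM$.
\end{enumerate}
\end{thm}

Here are the references.
Let $U$ be the group of upper unitriangular matrices of size $k+l$, and identify $x_{ij}$ with the $(j,l+i)$-entry.
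Then the $x^A$ belong to a dual PBW basis of $\R[U]$, and the $L_A$ are the corresponding elements of the dual canonical basis at $q = 1$ \cite{Lus90,Zel85,LNT03,Hen07}.
See \cite{Bru06,Ska08} for the formulation with matrices.
The derivation $e_j$ is the transpose of multiplication by a Chevalley generator.
So (1) and (2) follow from \cite[Theorem~14.4.13]{Lus93}, and (3) from \cite[Theorem~14.3.2]{Lus93}.
Part (4) comes from \cite{Lus94}, and it is stated in this form in \cite{RS06,Ska08}.

\begin{lem}\label{lem:corner}
Let $v$ be a real matrix with $v_{il} = 0$ for all $i < k$, and let a prime denote deletion of the last column.
Then
\[
L_B(v) =
\begin{cases}
v_{kl}^{B_{kl}}L_{B'}(v') & (\text{$B_{il} = 0$ for all $i < k$}),\\
0 & (\text{otherwise}).
\end{cases}
\]
The same holds with rows and columns exchanged.
\end{lem}
\begin{proof}
Let $\mathcal{U}$ be the set of $B$ with $\sum_{i < k}B_{il} > 0$.
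This sum is $r_B(k-1,l)-r_B(k-1,l-1)$, so $\mathcal{U}$ is an upper set.
The second case now follows from Lemma~\ref{lem:triangular}(1).

Let $A\notin\mathcal{U}$.
Then $B\mapsto B'$ is a bijection from $\{B\ge A\mid B\notin\mathcal{U}\}$ onto the set of matrices $\ge A'$.
For such $B$, every flag in $X_B$ satisfies $F_{k-1}\subset V_{l-1}$.
Hence $X_B\simeq X_{B'}$ and $m(A,B) = m(A',B')$.
Evaluating \eqref{eq:basis} at $v$, we get
\[
v_{kl}^{A_{kl}}(v')^{A'} = \sum_{B\ge A,\ B\notin\mathcal{U}}m(A',B')L_B(v).
\]
We have $B_{kl} = A_{kl}$ in this sum.
So the first case follows by solving this unitriangular system.
The last assertion follows by transposition.
\end{proof}

\begin{lem}\label{lem:corner derivative}
The derivation $e_l = \partial/\partial x_{kl}$ also preserves $\cC$.
\end{lem}
\begin{proof}
Add an $(l+1)$-st column of variables.
For $g\in\cC$, the polynomial $e_l(g)$ is obtained from $\sum_ix_{i,l+1}\partial g/\partial x_{il}$ by setting $x_{k,l+1} = 1$ and $x_{i,l+1} = 0$ for $i < k$.
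Apply Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:corner} to $k\times(l+1)$ matrices.
\end{proof}

\subsection{Two limits}
\begin{lem}\label{lem:limits}
Let $A\le B$ and let $v$ be totally nonnegative.
\begin{enumerate}
\item The limit $\gamma(A,B) = \lim_Nm(NA,NB)^{1/N}$ exists, and $1\le\gamma(A,B) < \infty$.
\item The limit $\phi_B(v) = \lim_NL_{NB}(v)^{1/N}$ exists.
\item We have $\gamma(A,B)\phi_B(v)\le v^A$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:triangular}(2) and Theorem~\ref{thm:known}(1), we have
\begin{equation}\label{eq:submultiplicative}
L_{NB}L_{N'B}-L_{(N+N')B}\in\cC.
\end{equation}
Multiplying the expansions of $x^{NA}$ and $x^{N'A}$, we see that $m(NA,NB)$ is supermultiplicative in $N$.
By Theorem~\ref{thm:known}(4), $L_{NB}(v)$ is nonnegative and submultiplicative.
So both limits exist by Fekete's lemma.

To see that $\gamma(A,B)$ is finite, consider the families of subspaces $(U_{ij})$ of $\C^n$ with
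\[
\dim U_{ij} = r_B(i,j),\qquad U_{kj} = V_j,\qquad U_{i,j-1}\subset U_{ij}\subset U_{i+1,j}\quad(i < k),
\]
where $U_{i0} = 0$.
They form a tower $\widetilde{X}$ of at most $kl$ Grassmann bundles, and $F_i = U_{il}$ defines a resolution $\widetilde{X}\to X_B$.
The dimension of $\mathit{IH}^*(X_B)$ is the sum of the dimensions of the stalks over all Schubert cells.
Hence the decomposition theorem gives $m(A,B)\le\dim H^*(\widetilde{X})\le2^{kln}$.
Applying this to $(NA,NB)$, we get $\gamma(A,B)\le2^{kln}$.

Finally, \eqref{eq:basis} and Theorem~\ref{thm:known}(4) give $m(NA,NB)L_{NB}(v)\le v^{NA}$, and this implies (3).
\end{proof}

\section{Degenerations of totally nonnegative matrices}
\subsection{Initial forms}
In this section $\omega$ is an integer $k\times l$ matrix which is \emph{supermodular}, that is,
\[
\omega_{ij}+\omega_{i'j'}\ge\omega_{ij'}+\omega_{i'j}\qquad(i < i',\ j < j').
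\]
Put $\langle\omega,G\rangle = \sum\omega_{ij}G_{ij}$.
If the row and column sums of $G$ are zero, summation by parts gives
\[
\langle\omega,G\rangle = \sum_{i < k,\ j < l}(\omega_{ij}-\omega_{i+1,j}-\omega_{i,j+1}+\omega_{i+1,j+1})\,r_G(i,j).
\]
Therefore $A\le B$ implies $\langle\omega,A\rangle\ge\langle\omega,B\rangle$.
Let $\R[x]_{\le d}$ be the span of the $x^B$ with $\langle\omega,B\rangle\le d$.
By Lemma~\ref{lem:triangular}(1), it is also the span of the $L_B$ with $\langle\omega,B\rangle\le d$.

Let $L_B^\omega$ be the sum of those terms of $L_B$ whose exponent $D$ satisfies $\langle\omega,D\rangle = \langle\omega,B\rangle$.
For $t > 0$ and a real matrix $u$, we write $t^\omega u$ for the matrix $(t^{\omega_{ij}}u_{ij})$.
If $t_\nu\to\infty$ and $u_\nu\to u$, then
\begin{equation}\label{eq:initial}
\lim_{\nu\to\infty}t_\nu^{-d}L_B(t_\nu^\omega u_\nu) =
\begin{cases}
L_B^\omega(u) & (\langle\omega,B\rangle = d),\\
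0 & (\langle\omega,B\rangle < d).
\end{cases}
\end{equation}

\begin{defn}\label{defn:lift}
A real matrix $u$ is \emph{$\omega$-positive} if $L_D^\omega(u)\ge0$ for all $D\in\cM$.
A \emph{lift} of $u$ is a sequence $(v_\nu,t_\nu)$ of totally nonnegative matrices $v_\nu$ and positive numbers $t_\nu\to\infty$ such that
\begin{enumerate}
\item[(a)] $t_\nu^{-\omega}v_\nu\to u$,
\item[(b)] $L_D(v_\nu)\ge t_\nu^{\langle\omega,D\rangle}L_D^\omega(u)$ for all $D\in\cM$ and all $\nu$.
\end{enumerate}
\end{defn}

The aim of this section is to prove the following theorem.

\begin{thm}\label{thm:lifting}
Every $\omega$-positive matrix has a lift.
\end{thm}

Adding a constant to a column of $\omega$ does not change $L_D^\omega$.
It does not affect the existence of a lift either, since we may rescale that column of $v_\nu$.
So we assume from now on that the last row of $\omega$ is zero.
Supermodularity then gives
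\begin{equation}\label{eq:decreasing}
\omega_{ij}\ge\omega_{i,j+1}\qquad\text{for all $i$ and all $j < l$.}
\end{equation}
Each $x_{ij}$ belongs to the basis, so an $\omega$-positive matrix has nonnegative entries.

\subsection{Column operations}
Let $s\in\R$.
For $j < l$, let $\sigma_j(s)$ be the operation which adds $s$ times the $(j+1)$-st column to the $j$-th column.
Let $\sigma_j^\omega(s)$ be the same operation performed only in the rows $i$ with $\omega_{ij} = \omega_{i,j+1}$.
The last row is one of these.
Let $\sigma_l(s) = \sigma_l^\omega(s)$ be the operation which adds $s$ to the $(k,l)$-entry.

For $1\le j\le l$ and $g\in\R[x]$ we have $g\circ\sigma_j(s) = \exp(se_j)g$.
By \eqref{eq:decreasing} and $\omega_{kl} = 0$, this substitution preserves $\R[x]_{\le d}$.
For the same reason, if $t_\nu\to\infty$ and $u_\nu\to u$, then
\begin{equation}\label{eq:conjugate}
t_\nu^{-\omega}\sigma_j(s)(t_\nu^\omega u_\nu)\to\sigma_j^\omega(s)u.
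\end{equation}

\begin{lem}\label{lem:add}
Let $u$ be $\omega$-positive and $s\ge0$.
\begin{enumerate}
\item For $1\le j\le l$ and $D\in\cM$ we have $L_D^\omega(\sigma_j^\omega(s)u)\ge L_D^\omega(u)$.
In particular $\sigma_j^\omega(s)u$ is $\omega$-positive.
\item If $j < l$ and $u$ has a lift, then $\sigma_j^\omega(s)u$ has a lift.
\end{enumerate}
\end{lem}
\begin{proof}
Put $d = \langle\omega,D\rangle$ and write $L_D\circ\sigma_j(s) = \sum_Bc_BL_B$.
Only matrices $B$ with $\langle\omega,B\rangle\le d$ occur.
Since $e_j$ preserves $\cC$, we have $c_B\ge0$ for all $B$ and $c_D\ge1$.
By \eqref{eq:initial} and \eqref{eq:conjugate},
\[
L_D^\omega(\sigma_j^\omega(s)u) = \sum_{\langle\omega,B\rangle = d}c_BL_B^\omega(u).
\]
This gives (1).

Let $(v_\nu,t_\nu)$ be a lift of $u$.
The matrices $\sigma_j(s)v_\nu$ are totally nonnegative, and they satisfy (a) for $\sigma_j^\omega(s)u$ by \eqref{eq:conjugate}.
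By Theorem~\ref{thm:known}(4),
\[
L_D(\sigma_j(s)v_\nu)\ge\sum_{\langle\omega,B\rangle = d}c_BL_B(v_\nu)\ge t_\nu^d\sum_{\langle\omega,B\rangle = d}c_BL_B^\omega(u) = t_\nu^dL_D^\omega(\sigma_j^\omega(s)u).
\]
So they also satisfy (b).
\end{proof}

The next lemma is the main point.
It allows us to subtract one column from another.

\begin{lem}\label{lem:subtract}
Let $j < l$ and let $u$ be $\omega$-positive.
Assume that $u_{k1} = \dots = u_{k,j-1} = 0$ and $u_{k,j+1} > 0$, and put $s = u_{kj}/u_{k,j+1}$.
Then $\sigma_j^\omega(-s)u$ is $\omega$-positive.
\end{lem}
\begin{proof}
Let $D\in\cM$ and $d = \langle\omega,D\rangle$.
For $M$ large,
\[
g(x) = x_{k,j+1}^M\,L_D\bigl(\sigma_j(-x_{kj}/x_{k,j+1})\,x\bigr)
\]
is a polynomial.
It lies in $\R[x]_{\le d}$ by \eqref{eq:decreasing}, because the last row of $\omega$ is zero.
The matrices $t^\omega u$ and $u$ have the same last row.
So \eqref{eq:initial} and \eqref{eq:conjugate} give
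\begin{equation}\label{eq:limit of g}
\lim_{t\to\infty}t^{-d}g(t^\omega u) = u_{k,j+1}^M\,L_D^\omega(\sigma_j^\omega(-s)u).
\end{equation}
We have to show that this limit is nonnegative.

Write $g = \sum_Bc_BL_B$.
Only matrices $B$ with $\langle\omega,B\rangle\le d$ occur.
The operation $\sigma_j(s')$ increases $x_{kj}/x_{k,j+1}$ by $s'$, so $g$ is invariant under all $\sigma_j(s')$.
By Theorem~\ref{thm:known}(3), every $L_B$ with $c_B\ne0$ is also invariant.

Let $I$ be the ideal generated by $x_{k1},\dots,x_{kj}$.
It is spanned by the $x^B$ with $r_B(k,j)-r_B(k-1,j) > 0$, and these $B$ form an upper set.
So $I$ is spanned by a part of the dual canonical basis.
Let $c_B\ne0$.
We distinguish two cases.

Assume that $L_B\in I$.
Then $L_B$ vanishes on the matrices with $x_{k1} = \dots = x_{kj} = 0$.
The matrix $\sigma_j(-s)(t^\omega u)$ is of this form.
By invariance, $L_B(t^\omega u) = 0$ for all $t$.

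Assume that $L_B\notin I$.
We have $g\equiv x_{k,j+1}^ML_D\pmod I$, so $c_B$ is the coefficient of $L_B$ in $x_{k,j+1}^ML_D$.
Hence $c_B\ge0$ by Theorem~\ref{thm:known}(1).
Moreover $\lim t^{-d}L_B(t^\omega u)\ge0$ by \eqref{eq:initial}, since $u$ is $\omega$-positive.

Thus every term contributes a nonnegative number to \eqref{eq:limit of g}.
\end{proof}

\subsection{Proof of the lifting theorem}
\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We use induction on the number $k$ of rows.
For $k = 0$ there is nothing to prove.
Let $k\ge1$ and let $u$ be $\omega$-positive.
We proceed in three steps.

\noindent(1)
Assume that the last row of $u$ is $(0,\dots,0,a)$.
Let a circle denote deletion of the last row.
Then $u^\circ$ is $\omega^\circ$-positive, so it has a lift $(v_\nu^\circ,t_\nu)$ by induction.
Let $v_\nu$ be obtained from $v_\nu^\circ$ by appending the row $(0,\dots,0,a)$.
This matrix is totally nonnegative, and (a) holds.
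If $D_{kj} > 0$ for some $j < l$, then both sides of (b) are zero by Lemma~\ref{lem:corner}.
Otherwise the same lemma gives
\[
L_D(v_\nu) = a^{D_{kl}}L_{D^\circ}(v_\nu^\circ),\qquad L_D^\omega(u) = a^{D_{kl}}L_{D^\circ}^{\omega^\circ}(u^\circ).
\]
Since $\langle\omega,D\rangle = \langle\omega^\circ,D^\circ\rangle$, we get (b).

\noindent(2)
Assume that all entries of the last row of $u$ are positive.
Apply Lemma~\ref{lem:subtract} successively for $j = 1,\dots,l-1$.
The $j$-th step makes the $(k,j)$-entry zero and leaves the rest of the last row unchanged.
We obtain an $\omega$-positive matrix $u'$ as in (1) such that
\[
u = \sigma_1^\omega(s_1)\dotsm\sigma_{l-1}^\omega(s_{l-1})u',\qquad s_j > 0.
\]
By (1) and Lemma~\ref{lem:add}, $u$ has a lift.

\noindent(3)
In general, put $u(s) = \sigma_1^\omega(s)\dotsm\sigma_l^\omega(s)u$ for $s > 0$.
Its last row is positive, and $u(s)\to u$ as $s\to0$.
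By Lemma~\ref{lem:add}(1), we have $L_D^\omega(u(s))\ge L_D^\omega(u)\ge0$ for all $D$.
So $u(s)$ has a lift by (2).
From a lift of $u(1/\nu)$, choose a term $(v_\nu,t_\nu)$ such that $t_\nu\ge\nu$ and $t_\nu^{-\omega}v_\nu$ is within $1/\nu$ of $u(1/\nu)$.
These terms form a lift of $u$.
\end{proof}

\section{The growth rate}
\subsection{Positive characters}
Fix $A\in\cM$.
Let $\Gamma$ be the monoid of integer matrices $G$ with zero row and column sums such that
\begin{equation}\label{eq:Gamma}
r_G(i,j)\le0\ \text{ for all $(i,j)$},\qquad G_{ij}\ge0\ \text{ whenever $A_{ij} = 0$}.
\end{equation}
Equivalently, $\Gamma$ consists of the differences $D-NA$ with $N\ge0$, $D\in\cM$ and $D\ge NA$.
Put
\[
R = \bigoplus_{G\in\Gamma}\R x^G,\qquad T = \{h\in R\mid\text{$x^{NA}h\in\cC$ for some $N\ge0$}\}.
\]
By Theorem~\ref{thm:known}(1), $T$ is closed under addition and multiplication.
It contains $\R_{\ge0}$ and all $x^G$ with $G\in\Gamma$.

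For every $h\in R$ there is $c\in\R$ such that $c+h\in T$.
Indeed, for $N$ large, $x^{NA}h$ is a combination of the $L_D$ with $D\ge NA$, and each of these occurs in $x^{NA}$ with a positive coefficient.

Let $\cX$ be the set of $\R$-algebra homomorphisms $\chi\colon R\to\R$ with $\chi(T)\subset\R_{\ge0}$.
We give it the topology of pointwise convergence.
By the preceding paragraph, $\chi(h)$ is bounded on $\cX$ for each $h$.
Hence $\cX$ is compact.
We will apply the following representation theorem.

\begin{thm}[{\cite{Kri64}, \cite[Theorem~5.4.4]{Mar08}}]\label{thm:Krivine}
Let $R$ be a commutative $\R$-algebra, and let $T\subset R$ contain $\R_{\ge0}$ and be closed under addition and multiplication.
Assume that for every $h\in R$ there is $c\in\R$ with $c+h\in T$.
If $h\in R$ satisfies $\chi(h) > 0$ for all $\R$-algebra homomorphisms $\chi\colon R\to\R$ with $\chi(T)\subset\R_{\ge0}$, then $h\in T$.
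\end{thm}

\begin{prop}\label{prop:characters}
Let $\chi\in\cX$.
There are a supermodular matrix $\omega$ and an $\omega$-positive matrix $u$ with $u^A > 0$ such that, for $G\in\Gamma$,
\begin{equation}\label{eq:character}
\chi(x^G) =
\begin{cases}
u^G & (\langle\omega,G\rangle = 0),\\
0 & (\langle\omega,G\rangle < 0).
\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Let $\Gamma_\chi$ be the submonoid of those $G\in\Gamma$ with $\chi(x^G) > 0$.
Choose $G_0\in\Gamma_\chi$ for which the number of strict inequalities in \eqref{eq:Gamma} is maximal.
Put
\[
H = \{(i,j)\mid r_{G_0}(i,j) = 0\},\qquad Z = \{(i,j)\mid A_{ij} = (G_0)_{ij} = 0\}.
\]
We claim that $G\in\Gamma$ belongs to $\Gamma_\chi$ if and only if $r_G$ vanishes on $H$ and $G$ vanishes on $Z$.
If $G\in\Gamma_\chi$, this vanishing follows from $G_0+G\in\Gamma_\chi$ and the choice of $G_0$.
Conversely, the vanishing implies $MG_0-G\in\Gamma$ for $M$ large.
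Then $\chi(x^G)\chi(x^{MG_0-G}) = \chi(x^{G_0})^M > 0$, which proves the claim.

The homomorphism $G\mapsto\chi(x^G)$ from $\Gamma_\chi$ to $\R_{>0}$ extends to the group generated by $\Gamma_\chi$.
Since $\R_{>0}$ is divisible, it extends further to the group of all integer matrices which vanish on $Z$.
So there is a matrix $u$, zero on $Z$ and positive elsewhere, such that $\chi(x^G) = u^G$ for $G\in\Gamma_\chi$.
We have $u^A > 0$.
Define $\omega$ by
\[
\langle\omega,G\rangle = \sum_{(i,j)\in H}r_G(i,j).
\]
It is a sum of indicator matrices of upper left rectangles, so it is supermodular.
For $G\in\Gamma$ we have $\langle\omega,G\rangle\le0$, with equality if and only if $r_G$ vanishes on $H$.
Also $u^G = 0$ unless $G$ vanishes on $Z$.
Hence \eqref{eq:character} follows from the claim.

It remains to prove that $L_D^\omega(u)\ge0$ for $D\in\cM$.
We may assume $L_D^\omega(u)\ne0$.
Then there is $D_1\ge D$ such that $\langle\omega,D_1\rangle = \langle\omega,D\rangle$ and $u^{D_1}\ne0$.
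This means that $r_{D_1} = r_D$ on $H$ and that $D_1$ vanishes on $Z$.
Put $E = MG_0-D_1$ with $M$ large.
Then $E$ vanishes on $Z$, and $E_{ij}\ge0$ whenever $A_{ij} = 0$.
Let $D'\ge D$.
The function $r_{E+D'}$ equals $r_{D'}-r_D\le0$ on $H$, and it is negative outside $H$.
So $E+D'\in\Gamma$, and therefore $x^EL_D\in R$.
For $N$ large we have $NA+E\in\cM$, and then $x^{NA+E}L_D\in\cC$.
Hence $x^EL_D\in T$.
Since $\langle\omega,E\rangle = -\langle\omega,D\rangle$, \eqref{eq:character} gives
\[
0\le\chi(x^EL_D) = u^EL_D^\omega(u).
\]
As $u^E > 0$, the proof is complete.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $A\le B$.
Then $\gamma(A,B)$ is the infimum of $v^A/\phi_B(v)$ over the totally nonnegative matrices $v$ with $\phi_B(v) > 0$.
\end{thm}

Put $\gamma = \gamma(A,B)$ and $h_d = x^{-dA}L_{dB}\in T$ for $d\ge1$.

\begin{lem}\label{lem:extremal}
There is $\chi\in\cX$ such that $\chi(h_d)\ge\gamma^{-d}$ for all $d\ge1$.
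\end{lem}
\begin{proof}
Fix $d$.
Let $c > 0$ be such that $\chi(h_d) < 1/c$ for all $\chi\in\cX$.
We show that $c\le\gamma^d$.
By Theorem~\ref{thm:Krivine} we have $1-ch_d\in T$, so there is $M$ such that
\[
g = x^{MA}(x^{dA}-cL_{dB})\in\cC.
\]
For every $N\ge1$ we get
\[
x^{(M+Nd)A}-c^Nx^{MA}L_{dB}^N = g\sum_{i = 0}^{N-1}x^{(N-1-i)dA}(cL_{dB})^i\in\cC.
\]
We have $x^{MA}-L_{MB}\in\cC$.
By \eqref{eq:submultiplicative}, the coefficient of $L_{(M+Nd)B}$ in $x^{MA}L_{dB}^N$ is therefore at least $1$.
Hence
\[
m((M+Nd)A,(M+Nd)B)\ge c^N.
\]
Since $M$ does not depend on $N$, this gives $c\le\gamma^d$.

It follows, by compactness of $\cX$, that the closed set $\cX_d = \{\chi\in\cX\mid\chi(h_d)\ge\gamma^{-d}\}$ is not empty.
By \eqref{eq:submultiplicative} we have $h_d^{d'}-h_{dd'}\in T$, so $\cX_{dd'}\subset\cX_d$.
Thus any finitely many of the $\cX_d$ have a common point, and so all of them do.
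\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:limits}(3), the infimum is at least $\gamma$.
Take $\chi$ as in Lemma~\ref{lem:extremal}, and $\omega,u$ as in Proposition~\ref{prop:characters}.
Since $\chi(h_1) > 0$, there is $B'\ge B$ with $\langle\omega,B'\rangle = \langle\omega,A\rangle$.
As $A\le B\le B'$, we get $\langle\omega,B\rangle = \langle\omega,A\rangle$.
So \eqref{eq:character} gives
\[
L_{dB}^\omega(u) = u^{dA}\chi(h_d)\ge(u^A/\gamma)^d\qquad(d\ge1).
\]
By Theorem~\ref{thm:lifting}, $u$ has a lift $(v_\nu,t_\nu)$.
Apply condition (b) of Definition~\ref{defn:lift} to $D = dB$, take $d$-th roots and let $d\to\infty$.
We obtain $\phi_B(v_\nu)\ge t_\nu^{\langle\omega,A\rangle}u^A/\gamma > 0$.
Hence
\[
\frac{v_\nu^A}{\phi_B(v_\nu)}\le\gamma\,\frac{(t_\nu^{-\omega}v_\nu)^A}{u^A}.
\]
By condition (a), the right hand side tends to $\gamma$.
\end{proof}

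\subsection{Totally nonnegative polynomials}
\begin{thm}\label{thm:Polya}
For $g\in\sum_{B\ge A}\R x^B$, the following are equivalent.
\begin{enumerate}
\item We have $g(v)\ge0$ for all totally nonnegative matrices $v$.
\item For every $\varepsilon > 0$ there is $M$ such that $x^{MA}(g+\varepsilon x^A)\in\cC$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1) and put $h = x^{-A}g\in R$.
Let $\chi\in\cX$.
Take $\omega,u$ as in Proposition~\ref{prop:characters} and a lift $(v_\nu,t_\nu)$ of $u$.
We have $v_\nu^A > 0$ for $\nu$ large.
For $G\in\Gamma$, \eqref{eq:character} gives
\[
v_\nu^G = t_\nu^{\langle\omega,G\rangle}(t_\nu^{-\omega}v_\nu)^G\to\chi(x^G).
\]
Hence $\chi(h) = \lim h(v_\nu)\ge0$.
By Theorem~\ref{thm:Krivine} we get $h+\varepsilon\in T$, which implies (2).

Assume (2) and let $v$ be totally nonnegative.
If $v^A > 0$, then $g(v)\ge0$ by Theorem~\ref{thm:known}(4).
If $v^A = 0$, then \eqref{eq:basis} and Theorem~\ref{thm:known}(4) show that $L_B(v) = 0$ for all $B\ge A$, so $g(v) = 0$.
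\end{proof}

\subsection{Real basis elements}
Cluster monomials belong to the dual canonical basis \cite{KKOP18}.
Since their powers are cluster monomials, they are real.

Now identify $w\in S_k$ with the matrix whose $(i,w(i))$-entries are $1$, and let $w_0$ be the longest element.
The inversion formula of \cite{KL79} gives
\[
L_w = \sum_{z\ge w}(-1)^{\ell(z)-\ell(w)}P_{w_0z,w_0w}(1)\,x_{1,z(1)}\dotsm x_{k,z(k)}.
\]
The Schubert variety of $w_0w$ is smooth if and only if $w$ avoids $1324$ and $2143$ \cite{LS90}.
In that case all the Kazhdan--Lusztig polynomials in this sum are $1$, and $L_w$ is real by the main theorem of \cite{LM18}.

\begin{cor}\label{cor:real}
Let $A\le B$ and assume that $L_B$ is real.
Then $\gamma(A,B)$ is the largest number $c$ such that $v^A\ge cL_B(v)$ for all totally nonnegative $v$, and it is algebraic.
This holds in particular if $L_B$ is a cluster monomial, or if $B$ is a permutation which avoids $1324$ and $2143$.
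\end{cor}
\begin{proof}
We have $\phi_B(v) = L_B(v)$, so the first assertion is Theorem~\ref{thm:main}.
By the Tarski--Seidenberg theorem, the set of numbers $c$ which satisfy the inequality is semialgebraic over $\mathbb{Q}$.
Hence its largest element is algebraic.
\end{proof}

\subsection{An example}\label{subsec:example}
Let $k = l$, let $\mathbf{1}$ be the identity matrix, and let $J$ be the matrix whose entries are all $1$.
We compute
\[
\gamma_k = \gamma(k\mathbf{1},J) = \lim_{N\to\infty}P_{e,w_{NJ}}(1)^{1/N}
\]
for $k\le4$.
For $1\le m < k$, let $\Delta_m^+$ and $\Delta_m^-$ be the upper right and the lower left $m\times m$ minors.
Together with the determinant, they are the frozen variables.
So their monomials belong to the dual canonical basis \cite{Kim12,KKOP18}.
Comparing leading terms, we see that
\[
L_J = \det\cdot\prod_{m < k}\Delta_m^+\Delta_m^-
\]
and that $L_J$ is real.

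A matrix is \emph{totally positive} if all its minors are positive.
A minor is \emph{initial} if it has consecutive rows and consecutive columns and meets the first row or the first column.
We use three standard facts, see \cite{FZ00,Whi52}.
A square matrix is totally positive if its initial minors are positive.
The totally positive matrices are dense among the totally nonnegative ones.
They are parametrized by $\R_{>0}^{k^2}$ in such a way that the entries are polynomials with nonnegative coefficients and the initial minors are monomials.

\begin{lem}\label{lem:critical}
Let $v$ be a symmetric totally positive matrix with $v_{ii} = k$ for all $i$.
Assume that for all $i,j$
\begin{equation}\label{eq:critical}
\sum_{m < \min(i,j)}v_{im}v_{mj}-\sum_{m > \max(i,j)}v_{im}v_{mj} = (i+j-k-1)v_{ij}.
\end{equation}
Then $\gamma_k = k^{k^2}/L_J(v)$.
\end{lem}
\begin{proof}
The function $\log(x^{k\mathbf{1}}/L_J)$ is convex in the logarithms of the parameters.
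By Corollary~\ref{cor:real} and density, it suffices to show that $v$ is a critical point.

Define matrices $G^\pm$ by $d\log\prod_m\Delta_m^\pm = \tr(G^\pm dx)$ at $v$.
Then $G^+ = \sum_{m < k}G_m$, where $G_m$ has the inverse of the upper right $m\times m$ block of $v$ in its lower left corner and is zero elsewhere.
The matrices $vG_m$ and $G_mv$ are lower triangular, with diagonals $(1^m,0^{k-m})$ and $(0^{k-m},1^m)$.
Let $\mathfrak{n}$ be the space of strictly lower triangular matrices, $K = \diag(0,\dots,k-1)$ and $K' = \diag(k-1,\dots,0)$.
We get
\[
vG^+\in K'+\mathfrak{n},\qquad G^+v\in K+\mathfrak{n}.
\]

Let $v_-\in\mathfrak{n}$ be the strictly lower triangular part of $v$.
Then \eqref{eq:critical} says that $(v_-+K')v = v(v_-+K)$.
So $Y = vG^+-v_--K'$ satisfies $Y\in\mathfrak{n}$ and $v^{-1}Yv = G^+v-v_--K\in\mathfrak{n}$.
Since $\det v$ and all $\Delta_m^+(v)$ are nonzero, we have $v = b_1w_0b_2$ with invertible lower triangular matrices $b_1,b_2$.
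Hence $\mathfrak{n}\cap v\mathfrak{n}v^{-1} = 0$ and $Y = 0$.
Thus $vG^+ = v_-+K'$ and $G^+v = v_-+K$.
As $v$ is symmetric, $G^-$ is the transpose of $G^+$, so $vG^- = {}^tv_-+K$.
Therefore
\[
v(G^++G^-+v^{-1}) = v_-+{}^tv_-+k\mathbf{1} = v.
\]
This means that $d\log L_J = \tr(dx)$ at $v$.
Since $v_{ii} = k$, this is also $d\log x^{k\mathbf{1}}$.
\end{proof}

For $k = 2$ and $k = 3$, the lemma applies to
\[
\begin{pmatrix}2&\sqrt2\\\sqrt2&2\end{pmatrix},\qquad
\begin{pmatrix}3&\sqrt5&1\\\sqrt5&3&\sqrt5\\1&\sqrt5&3\end{pmatrix}.
\]
The values of $L_J$ are $4$ and $16$, so $\gamma_2 = 4$ and $\gamma_3 = 3^9/2^4$.
The first agrees with the known value $P_{e,w_{NJ}}(1) = \binom{2N}{N}$ for $k = 2$.

Let $k = 4$ and $\xi = \sqrt{10}$.
Define $a,c,d > 0$ by $a^2 = 6+\xi$, $c^2 = (4-\xi)/3$ and $cd = (2+\xi)/3$.
Then $a^2c^2 = (14-2\xi)/3$ and $d^2 = (16+5\xi)/3$.
Put
\[
v = \begin{pmatrix}4&a&ac&c\\a&4&d&ac\\ac&d&4&a\\c&ac&a&4\end{pmatrix}.
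\]
The equations \eqref{eq:critical} reduce to
\[
a^2+a^2c^2+c^2 = 12,\qquad c^2+cd = 2,\qquad d^2+a^2c^2-a^2 = 4,
\]
and these hold.
The initial minors of size $2$ which meet the first row are
\[
10-\xi,\qquad\frac{a(5\xi-14)}{3c},\qquad\Delta_2^+(v) = 4-\xi.
\]
Those of size $3$ are $(44-8\xi)/3$ and $\Delta_3^+(v) = (10\xi-28)/(3c)$, and $\det v = (44-8\xi)/3$.
All of them are positive and $v$ is symmetric, so $v$ is totally positive.
By Lemma~\ref{lem:critical},
\[
\gamma_4 = \frac{27\cdot4^{16}}{(4-\xi)^2(10\xi-28)^2(44-8\xi)} = \frac{2^{26}(223+70\sqrt{10})^2}{3^9}.
\]
This number is irrational.
Hence, for $k = 4$, the sequence $P_{e,w_{NJ}}(1)$ is not a quotient of finite products of factorials $(pN+q)!$ with $p,q\in\Z$.

\end{document}
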